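\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\erfc}{\mathrm{erfc}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Exponential moments for counting statistics of random normal matrices without rotation invariance}
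\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the eigenvalues of a random normal matrix with a general potential in $m$ nested domains whose boundaries merge at speed $n^{-1/2}$ onto a smooth Jordan curve. The curve is either an arbitrary curve in the bulk or the edge of the droplet. We prove that the logarithm of the joint moment generating function has an expansion to all orders in $n^{-1/2}$, and we evaluate it up to and including the constant term. In the bulk, this term is given by local integrals along the curve. At the edge it also contains non-local terms, one of them of strong Szeg\H{o} type, which vanish in the rotation-invariant case. Complete expansions of all joint cumulants and central limit theorems follow.
\end{abstract}

\section{Introduction and statement of results}

Counting statistics of planar point processes have been studied intensively over the last decade, see e.g.\ \cite{CE,FL,Ch,CL,ABE,MMO,Noda2}. For random normal matrices, the known expansions of the moment generating function that reach the constant term require both the potential and the counting domains to be rotation-invariant, because the underlying determinant is then diagonal. In this paper we remove both requirements and obtain expansions to all orders.

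\medskip
We consider the probability density
\begin{align}\label{density}
\frac{1}{n!Z_n}\prod_{1\le j<k\le n}|z_k-z_j|^2\prod_{j=1}^n w(z_j)e^{-nQ(z_j)},\qquad z_1,\ldots,z_n\in\C.
\end{align}
Here $Q:\C\to\R$ is continuous with $\liminf_{z\to\infty}Q(z)/\ln|z|^2>1$, and $w\ge0$ is locally integrable and bounded by a power of $|z|$ near infinity. The Mittag-Leffler ensemble is the case $Q=|z|^{2b}$, $w=|z|^{2\alpha}$, with $b>0$ and $\alpha>-1$. Let $\mu$ be the equilibrium measure of $Q$ and $S$ its support, the droplet. For a suitable constant $c_Q$, the function $\check Q(z)=c_Q+\int\ln|z-z'|^2\mu(d^2z')$ is continuous and satisfies $\check Q\le Q$, with equality on $S$ \cite[Chapter I]{ST}. We write $\Delta=\partial\bar\partial$.

Let $\Gamma$ be a $C^\infty$ Jordan curve with interior $A$, outward unit normal $\nn$ and curvature $\varkappa$ (positive for a circle). We assume that $Q$ and $w$ are $C^\infty$ near $\Gamma$, that $\Delta Q>0$ and $w>0$ on $\Gamma$, and that one of the following holds.
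\begin{itemize}
\item[(B)] \emph{Bulk regime.} $\Gamma$ lies in the interior of $S$.
\item[(E)] \emph{Edge regime.} $S\subset\overline A$, all points of $A$ close to $\Gamma$ belong to $S$, and $Q>\check Q$ outside $\overline A$.
\end{itemize}
We measure the position of a point near $\Gamma$ by the equilibrium mass swept along the normal:
\begin{align}\label{def t}
\mathfrak t(p+r\nn(p)):=\sqrt{\frac{2}{\Delta Q(p)}}\int_0^r\Delta Q(p+r'\nn(p))\,(1+\varkappa(p)r')\,dr',\qquad p\in\Gamma.
\end{align}
Fix smooth real functions $\fs_1\le\ldots\le\fs_m$ on $\Gamma$. For large $n$, let $A_\ell$ be the interior of the curve
\begin{align}\label{def A}
\partial A_\ell=\big\{z=p+r\nn(p):\ \mathfrak t(z)=\fs_\ell(p)/\sqrt n\big\},\qquad \ell=1,\ldots,m.
\end{align}
Thus $A_1\subset\ldots\subset A_m$, and $r\approx\fs_\ell/\sqrt{2n\Delta Q}$ on $\partial A_\ell$. A single fixed domain corresponds to $m=1$ and $\fs_1=0$. With $\mathrm N(A_\ell):=\#\{j:z_j\in A_\ell\}$, we study
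\begin{align*}
\cE_n:=\mathbb E\bigg[\prod_{\ell=1}^m e^{u_\ell\mathrm N(A_\ell)}\bigg],\qquad \vec u=(u_1,\ldots,u_m)\in\C^m.
\end{align*}
The paper contains the following results.
\begin{itemize}
\item Theorems \ref{thm:bulk} and \ref{thm:edge} expand $\ln\cE_n$ to all orders, in the bulk and at the edge respectively.
\item Corollary \ref{coro} gives complete expansions of the joint cumulants, central limit theorems, and the asymptotic independence of the statistics attached to disjoint curves.
\end{itemize}

For concentric disks in the Mittag-Leffler ensemble, Charlier \cite{Ch} treated fixed radii, and Charlier and Lenells \cite{CL} treated merging radii in the bulk and at the edge. Both works give four terms and an error $\bigO((\ln n)^2/n)$; earlier results for Ginibre-type ensembles are in \cite{FL}. Noda \cite{Noda1,Noda2} reached the constant term for general rotation-invariant potentials, allowing also for root-type singularities or hard walls. Less is known without symmetry. For one fixed smooth domain in the Ginibre bulk or in a compact K\"ahler manifold, Charles and Estienne \cite{CE} expanded each cumulant to all orders and obtained the terms of order $n$ and $\sqrt n$ of the generating function; see also \cite{Ap}. For general potentials, Marzo, Molag and Ortega-Cerd\`a \cite{MMO} studied the leading term of the variance, in the bulk and at the edge.

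\medskip
Put $U:=u_1+\ldots+u_m$ and $\omega_\ell:=(e^{u_\ell}-1)e^{u_{\ell+1}+\ldots+u_m}$. For $t\in\R$ and $p\in\Gamma$, define
\begin{align}\label{def H}
\cH(t,p):=1+\sum_{\ell=1}^m\frac{\omega_\ell}{2}\,\erfc(t-\fs_\ell(p)),\qquad
\cG(t,p):=\frac{3t\,\cH''(t,p)+\cH'''(t,p)}{\cH(t,p)},
\end{align}
where primes denote $t$-derivatives. The function $\cH$ is the function $\cH_1$ of \cite{CL}. Let $I=\R$ in case (B) and $I=(-\infty,0]$ in case (E). Let $\cU$ be the set of $\vec u\in\C^m$ for which $\cH$ has a continuous logarithm $\ln\cH$ on $I\times\Gamma$ that tends to $U$ as $t\to-\infty$ and, in case (B), to $0$ as $t\to+\infty$.

\begin{lemma}\label{lem:U}
The set $\cU$ is open and contains $\{\sum_\ell|\im u_\ell|<\pi\}$. If $\cH$ has no zero on $I\times\Gamma$, then $\vec u\in\cU$ after adding a suitable multiple of $2\pi i$ to $u_1$.
\end{lemma}
\begin{proof}
Since the $\fs_\ell$ are ordered, $\cH$ is a convex combination of $1$ and the numbers $e^{u_\ell+\ldots+u_m}$. If $\sum_\ell|\im u_\ell|<\pi$, these lie in a sector of opening less than $\pi$, on which we take the branch with $\ln1=0$. The other claims hold because $\cH$ tends to the constants $e^U$ and $1$ as $t\to-\infty$ and $t\to+\infty$, uniformly in $p$ and locally uniformly in $\vec u$. In particular, a zero-free $\cH$ does not wind along $\Gamma$.
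\end{proof}

Such a shift of $u_1$ changes neither $\cH$ nor $\cE_n$. The next two theorems therefore cover every complex $\vec u$ for which $\ln\cH$ is non-singular.

\begin{theorem}[Merging curves in the bulk]\label{thm:bulk}
Assume {\rm(B)}. There are holomorphic functions $C_1,C_2,\ldots$ on $\cU$ such that, for every $K\ge3$,
\begin{align}\label{expansion}
\cE_n=\exp\bigg(\sum_{k=1}^K C_k\,n^{\frac{3-k}{2}}+\bigO\big(n^{\frac{2-K}{2}}\big)\bigg),\qquad\text{as }n\to+\infty,
\end{align}
uniformly for $\vec u$ in compact subsets of $\cU$. The first coefficients are
\begin{align*}
C_1&=\mu(A)\,U,\\
C_2&=\frac1{2\pi}\int_\Gamma\sqrt{2\Delta Q}\int_{-\infty}^{+\infty}\big(\ln\cH-U\mathbf 1_{t<0}\big)\,dt\,|dz|,\\
C_3&=-\bigg(\frac12+\frac1{4\pi}\int_\Gamma\partial_\nn\ln w\,|dz|\bigg)U+\frac1{24\pi}\int_\Gamma\big(2\varkappa+\partial_\nn\ln\Delta Q\big)\int_{-\infty}^{+\infty}\cG\,dt\,|dz|.
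\end{align*}
\end{theorem}

For a smooth function $f$ on $\Gamma$, let $\Lambda f:=-\partial_\nn f^{\rm ext}$, where $f^{\rm ext}$ is the bounded harmonic extension of $f$ to the exterior of $\Gamma$.

\begin{theorem}[Merging curves at the edge]\label{thm:edge}
Assume {\rm(E)}. There are holomorphic functions $C_1,C_2,\ldots$ on $\cU$ such that \eqref{expansion} holds for every $K\ge3$, uniformly for $\vec u$ in compact subsets of $\cU$. With $\cF_0(p):=\ln\cH(0,p)-U$, the first coefficients are
\begin{align*}
C_1&=U,\\
C_2&=\frac1{2\pi}\int_\Gamma\sqrt{2\Delta Q}\int_{-\infty}^{0}\big(\ln\cH-U\big)\,dt\,|dz|,\\
C_3&=\frac1{8\pi}\int_\Gamma\cF_0\,\Lambda\cF_0\,|dz|+\frac1{4\pi}\int_\Gamma\cF_0\bigg(\varkappa+\partial_\nn\ln w+\Lambda\ln\frac{w}{\sqrt{\Delta Q}}\bigg)|dz|\\
&\quad+\frac1{24\pi}\int_\Gamma\big(2\varkappa+\partial_\nn\ln\Delta Q\big)\int_{-\infty}^{0}\cG\,dt\,|dz|.
\end{align*}
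\end{theorem}

All the $C_k$ are produced by the finite recursion \eqref{recursion}, through \eqref{Ck bulk} and \eqref{Ck edge}. The first term of $C_3$ at the edge is one half of the constant in the strong Szeg\H{o} theorem for the symbol $\cH(0,\cdot)$, transported to the unit circle by the exterior conformal map.

\begin{remark}
In the Mittag-Leffler ensemble, take $\Gamma=\{|z|=r\}$ and constant $\fs_\ell$. Then $A_\ell$ is the disk of radius $r(1+\sqrt2\,\fs_\ell r^{-b}n^{-1/2})^{1/(2b)}$, exactly as in \cite{CL}. The terms with $\Lambda$ vanish, and $2\varkappa+\partial_\nn\ln\Delta Q=2b/r$. The function $\cG_1$ of \cite{CL} satisfies $\cG/6=\sqrt2\,\cG_1-2t^2\cH'/\cH$, so an integration by parts turns our $C_3$ into that of \cite[Theorems 1.2 and 1.3]{CL}. Taking $K=4$ improves the error in those theorems to $\bigO(n^{-1})$, as conjectured in \cite[Remark 1.4]{CL}.
\end{remark}

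For $\vec j\in\mathbb N^m\setminus\{\vec0\}$, let $\kappa_{\vec j}:=\partial_{u_1}^{j_1}\ldots\partial_{u_m}^{j_m}\ln\cE_n|_{\vec u=\vec0}$ be the joint cumulants.

\begin{corollary}\label{coro}
Assume {\rm(B)} or {\rm(E)}.

\noindent(a) (cumulants) For all $\vec j$ and $K\ge3$,
\begin{align*}
\kappa_{\vec j}=\sum_{k=1}^K\partial_{u_1}^{j_1}\ldots\partial_{u_m}^{j_m}C_k\big|_{\vec u=\vec0}\;n^{\frac{3-k}2}+\bigO\big(n^{\frac{2-K}2}\big).
\end{align*}
In particular, in case {\rm(B)},
\begin{align}\label{variance}
\mathrm{Var}[\mathrm N(A)]=\frac{\sqrt n}{2\pi\sqrt\pi}\int_\Gamma\sqrt{\Delta Q}\,|dz|+\bigO(n^{-\frac12}).
\end{align}
(b) (joint fluctuations) The vector $n^{-1/4}(\mathrm N(A_\ell)-\mathbb E[\mathrm N(A_\ell)])_{\ell=1}^m$ converges in distribution to a centered Gaussian vector with covariances
\begin{align*}
\Sigma_{\ell,k}=\frac1{8\pi}\int_\Gamma\sqrt{2\Delta Q}\int_I\erfc(t-\fs_\ell)\,\erfc(\fs_k-t)\,dt\,|dz|,\qquad\ell\le k.
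\end{align*}
(c) (several curves) Take finitely many disjoint curves as above, each with its own domains \eqref{def A} and its own real vector $\vec u$. For every $L$, the joint moment generating function equals the product of the individual ones times $1+\bigO(n^{-L})$.
\end{corollary}

Part (c) covers in particular every smoothly bounded domain in the bulk, whether or not it is connected or simply connected.

\begin{remark}
Parts of the corollary overlap with earlier work.
\begin{itemize}
\item The leading term of \eqref{variance} is due to \cite{MMO}, where $A$ can be any set of finite perimeter. An error $\bigO(1)$ in \eqref{variance} is suggested there. For rotation-invariant potentials, see \cite{ABE}.
\item At the edge, with constant $\fs_1$, Theorem 1.2 of the arXiv version of \cite{MMO} states the limit $\Sigma_{1,1}$ with $|\phi'||dz|$ in place of $|dz|$, where $\phi$ is the exterior conformal map. The two formulas agree when $S$ is the unit disk. Only the formula with $|dz|$ is unchanged under $Q(z)\mapsto Q(\lambda z)$, as the law of $\mathrm N(A_1)$ is.
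\end{itemize}
\end{remark}

\begin{proof}[Proof of Corollary \ref{coro}]
The error in \eqref{expansion} is holomorphic near $\vec u=\vec0$, so Cauchy's estimates give (a). For $\ell\le k$ we have $\partial_{u_\ell}\partial_{u_k}\ln\cH|_{\vec u=\vec0}=\frac14\erfc(t-\fs_\ell)\erfc(\fs_k-t)$. Since all cumulants of order at least two are $\bigO(\sqrt n)$, (b) follows. If $m=1$ and $\fs_1=0$, then $\cH(-t;u)=e^u\cH(t;-u)$. Hence the bulk coefficient $C_3$ is odd in $u$, which gives \eqref{variance}.

For (c), write the joint generating function as a telescoping product. Each factor is the generating function for one curve $\Gamma$, with $w$ multiplied by the jump weights \eqref{omega} of some other curves. These weights are bounded, positive, and constant near $\Gamma$. By Remark \ref{rem:w} below, they do not change \eqref{expansion}.
\end{proof}

\textbf{Determinants.} Since the domains are nested,
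\begin{align}\label{omega}
\omega:=\prod_{\ell=1}^m e^{u_\ell\mathbf 1_{A_\ell}}=1+\sum_{\ell=1}^m\omega_\ell\mathbf 1_{A_\ell}.
\end{align}
Andr\'eief's identity gives
\begin{align}\label{ratio}
\cE_n=\frac{\det\big(\int_\C z^j\bar z^k\,\omega\,we^{-nQ}d^2z\big)_{j,k=0}^{n-1}}{\det\big(\int_\C z^j\bar z^k\,we^{-nQ}d^2z\big)_{j,k=0}^{n-1}}.
\end{align}
These matrices are in general not diagonal. In Section \ref{sec:poly} we construct two bases of polynomials that diagonalize them at the edge, up to an arbitrarily small power of $n$. In Section \ref{sec:bulk} we treat a curve in the bulk by making it the edge of an auxiliary potential. Section \ref{sec:edge} completes the edge case and extends it to the boundary of a hole in the droplet. We do not treat curves that cross $\partial S$, or edges for which $Q=\check Q$ somewhere beyond $\Gamma$.

\medskip
\textbf{Related works.} The form of our approximate polynomials, the determination of their amplitude by a chain of scalar Riemann--Hilbert problems, and their correction by a $\bar\partial$-estimate come from Hedenmalm and Wennman \cite{HW}. Our proof of orthogonality is close in spirit to Hedenmalm's $\bar\partial$ approach \cite{He}. Those papers concern smooth weights. Here the weight is complex and jumps on the scale on which the polynomials are concentrated, which changes the amplitude already at leading order. The use of H\"ormander's estimate with $\check Q$ as a weight follows \cite{AHM1}, and Lemma \ref{lem:complement} is an Agmon-type estimate of a kind familiar for Bergman kernels \cite{De}. The final summation over degrees is as in \cite{Ch,CL}.

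The operator $\Lambda$ also appears in the mean and variance of smooth linear statistics \cite{RV,AHM2}, and in their higher cumulants \cite{BLS}. The free energy of a general potential without jumps was recently expanded to all orders in \cite{BHWY}.

\section{Almost orthogonal polynomials}\label{sec:poly}

This section treats (B) and (E) together. All estimates are for large $n$ and are uniform for $\vec u$ in a compact subset of $\cU$. We put
\begin{align*}
h:=n^{-1/2},\qquad X:=(\ln n)^2,\qquad Y:=(\ln n)^3,\qquad\tau:=\mu(\overline A).
\end{align*}
A quantity is \emph{negligible} if it is $\bigO(n^{-L})$ for every $L$. The symbol $\tO$ means $\bigO$ up to a power of $\ln n$. A smooth function is \emph{flat} if it vanishes to infinite order on $\Gamma$. The space of polynomials of degree at most $j$ is $\cP_j$.

\begin{remark}\label{rem:w}
Outside an arbitrarily small fixed neighborhood of $\Gamma$, only upper bounds on $w$ are used below. Both theorems therefore hold, with the same coefficients, if $w$ is multiplied by a uniformly bounded, nonnegative, $n$-dependent function that equals a fixed positive constant on a fixed neighborhood of $\Gamma$.
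\end{remark}

\begin{lemma}\label{lem:Phi}
There are a continuous function $\Phi$ and a subharmonic function $\check\Phi\le\Phi$ on $\C$ with the following properties.
\begin{itemize}
\item[(i)] Outside $\overline A$, $\check\Phi$ is harmonic and $\check\Phi<\Phi$. At infinity, $\check\Phi=\tau\ln|z|^2+\bigO(1)$ and $\liminf\Phi/\ln|z|^2>\tau$.
\item[(ii)] Near $\Gamma$, $\Phi=V+R$ and $\check\Phi=V+R\mathbf 1_A$, where $V$ and $R$ are smooth, $R$ and $\nabla R$ vanish on $\Gamma$, and $\Delta R-\Delta Q$ is flat.
\item[(iii)] $Q-\Phi$ is harmonic in $A$. In case {\rm(E)}, $\Phi=Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Near $\Gamma$ we have $\mu|_{\overline A}=\pi^{-1}\mathbf 1_A\Delta Q\,d^2z$. This is clear in case (B). In case (E), $\check Q$ is smooth up to $\Gamma$ from both sides. The jump of $\partial_\nn\check Q$ is nonnegative by subharmonicity and nonpositive because $\check Q\le Q$, so $\mu(\Gamma)=0$.

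Let $\check\Phi(z):=c_Q+\int_{\overline A}\ln|z-z'|^2\mu(d^2z')$. Solving for the Taylor coefficients in the normal direction and using Borel's lemma, we find $R$ as in (ii). The function $V:=\check\Phi-R\mathbf 1_A$ has the smooth Laplacian $(\Delta Q-\Delta R)\mathbf 1_A$, so it is smooth near $\Gamma$. In case (E), $Q=V+R$ on the inner side of $\Gamma$. After changing $R$ by a flat function on the outer side, we can take $\Phi=Q$. In case (B), extend $R$ to a positive continuous function outside $\overline A$ that equals $\ln|z|$ for large $|z|$. Then put $\Phi=\check\Phi+R$ outside $\overline A$, and $\Phi=\check\Phi+Q-\check Q$ on $\overline A$.
\end{proof}

From now on $R:=\Phi-\check\Phi$ on the whole exterior of $A$. We write
\begin{align*}
(f,g)_\omega:=\int_\C f\bar g\,\omega\,we^{-n\Phi}d^2z,\qquad\|f\|^2:=(f,f)_1.
\end{align*}

\textbf{Coordinates.} Let $z=\psi(\zeta)$, $\zeta=\rho+i\theta$, map the half-cylinder $\{\rho>0\}$ conformally onto the exterior of $\Gamma$, with $e^{-\zeta}\psi(\zeta)$ tending to a positive constant as $\rho\to+\infty$. The map $\psi$ is smooth up to the boundary. We extend it, and every other holomorphic function that is smooth up to $\rho=0$, by Seeley's linear extension operator \cite{Se}, which is bounded in each $C^k$. The $\bar\partial$-derivatives of the extensions are flat.

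Fix $\rho_0>0$ so small that on the collar $\{|\rho|\le3\rho_0\}$ the map $\psi$ is a diffeomorphism, Lemma \ref{lem:Phi}(ii) applies, and $w$, $\Delta Q$, $\Delta\Phi$ are smooth and positive. In case (B) we also require the collar to lie in $S$. We give the points of $A$ outside the collar the value $\rho=-\infty$. Let $\beta=\beta(\rho)\in[0,1]$ be smooth, with $\beta=0$ for $|\rho|\le\rho_0/2$ and $\beta=1$ for $|\rho|\ge\rho_0$.

For a function of $\theta$, let $[\,\cdot\,]$ be its mean and $\Pi$ its projection on the modes $e^{ik\theta}$, $k\le0$. Let $|D|$ be the Fourier multiplier $|k|$, so that $\Lambda f\,|dz|=|D|f\,d\theta$. A smooth function $b=\Pi b$ extends to a bounded holomorphic function on $\{\rho>0\}$ with value $[b]$ at infinity.

Write $w\,d^2z=J\,d\rho\,d\theta$. On $\rho=0$, define
\begin{align*}
\sigma:=2\Delta Q\,|\psi'|^2,\qquad\beta_1:=\partial_\rho\ln(\Delta Q\,|\psi'|^2),\qquad\beta_2:=\partial_\rho\ln J.
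\end{align*}
On $\Gamma$ we have $|\psi'|d\theta=|dz|$ and $\partial_\rho\ln|\psi'|\,d\theta=\varkappa|dz|$. Hence
\begin{align}\label{dictionary}
\sqrt\sigma\,d\theta=\sqrt{2\Delta Q}\,|dz|,\qquad
\beta_1d\theta=(2\varkappa+\partial_\nn\ln\Delta Q)|dz|,\qquad
\beta_2d\theta=(2\varkappa+\partial_\nn\ln w)|dz|.
\end{align}
Lemma \ref{lem:Phi}(ii) gives $R=\sigma\rho^2(1+\frac13\beta_1\rho)+\bigO(\rho^4)$. The lines $\theta=\mathrm{const}$ are normal to $\Gamma$, so \eqref{def t} gives $\mathfrak t=\sqrt\sigma\rho(1+\frac12\beta_1\rho)+\bigO(\rho^3)$. We use the scaled variables $y:=\rho/h$ and $t:=\sqrt\sigma\,y$. By the implicit function theorem, $\partial A_\ell$ is a graph $t=t_\ell(\theta,h)$, where $t_\ell$ is smooth up to $h=0$ and
\begin{align}\label{jumps}
t_\ell=\fs_\ell-\frac{h\beta_1}{2\sqrt\sigma}\,\fs_\ell^2+\bigO(h^2).
\end{align}

\textbf{The leading factor.} Let $j_-:=\lceil n\tau-X\sqrt n\rceil$. Let $j_+:=\lfloor n\tau+X\sqrt n\rfloor$ in case (B), and $j_+:=n-1$ in case (E). For a degree $j$, put
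\begin{align*}
x=x_j:=h(j-n\tau),\qquad\xi:=x/\sqrt\sigma.
\end{align*}
Let $\mathcal V$ and $g$ be bounded and holomorphic outside $\overline A$, real at infinity, with $2\re\mathcal V=\check\Phi-2\tau\rho$ there and $2\re g=-1/\sigma$ on $\Gamma$. We extend $\mathcal V$ to the collar in such a way that $2\re\mathcal V=V-2\tau\rho$. For $j_-\le j\le j_+$, so that $|x|\le X$, define
\begin{align*}
E_j:=\exp(n\mathcal V+j\zeta+x^2g),\qquad\Theta:=n\Phi-\ln|E_j|^2=nR-2xy-2x^2\re g.
\end{align*}
The function $E_j$ is holomorphic and zero-free outside $\overline A$, and $E_j\sim z^j/\gamma_j$ at infinity for some $\gamma_j>0$. For $|y|\le2Y$, both $\bar\partial\ln E_j$ and $\Delta\ln|E_j|^2$ are negligible, by flatness. In the same region, $\Theta$ has a Taylor expansion in $h$ whose coefficients are polynomials in $x$ and $y$. It can be differentiated in $(y,\theta)$, and it begins with
\begin{align}\label{Theta}
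\Theta=(t-\xi)^2+h\bigg(\frac{\beta_1t^3}{3\sqrt\sigma}-x^2y\,|D|\sigma^{-1}\bigg)+\tO(h^2).
\end{align}
By Lemma \ref{lem:Phi}, $R\ge c\min(\rho^2,\rho)$ for $\rho\ge0$. Since $Y/X\to\infty$, it follows that
\begin{align}\label{tail}
\Theta\ge c'n\min(\rho^2,\rho)\ \text{ for }y\ge Y-1,\qquad\text{and}\qquad\int_{y\ge Y-1}e^{-\Theta}w\,d^2z\ \text{ is negligible}.
\end{align}
Let $\mathcal D_j$ be the closed exterior of the curve $\{t=\xi\}$. Put $W:=(t-\xi)^2$ where $t<\xi$, and $W:=0$ elsewhere.

\begin{lemma}\label{lem:growth}
Let $j_-\le j\le j_+$, $q\in\cP_j$, $\|q\|\le1$ and $G:=q/E_j$. Then $|G|\le Cn$ on $\mathcal D_j$. For $|y|\le Y$, we have $|G|\le Cne^{W/2}$, and $e^{-W/2}\bar\partial_\zeta G$ is negligible. Moreover, $\|q\mathbf 1_{y\ge Y-1}\|$ is negligible, and if $q\in\cP_{j_-}$, so is $\|q\mathbf 1_{\C\setminus A_1}\|$.
\end{lemma}
\begin{proof}
The mean value inequality on disks of radius $1/n$ gives $|q|^2e^{-n\Phi}\le Cn^2$ for $|\rho|\le2\rho_0$. Hence $|G|^2\le Cn^2e^{(t-\xi)^2}$ for $|y|\le2Y$, and $|G|\le Cn$ on $\partial\mathcal D_j$.

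The function $G$ is bounded on $\mathcal D_j$ and holomorphic for $\rho>0$. Elsewhere in $\mathcal D_j$ we have $\bar\partial G=-G\,\bar\partial\ln E_j$. So the Cauchy transform $G_1$ of $\mathbf 1_{\mathcal D_j}\bar\partial G$ is $o(1)\sup_{\mathcal D_j}|G|$. The maximum principle for $G-G_1$ gives $\sup_{\mathcal D_j}|G|\le Cn$. Thus $|G|\le Cne^{W/2}$ for $|y|\le2Y$.

Cauchy's estimate on disks of radius $1/n$ now gives $|q'/E_j|\le Cn^2e^{W/2}$ for $|y|\le Y$. The bound on $\bar\partial_\zeta G=(q'/E_j)\,\bar\partial_\zeta\psi-G\,\bar\partial_\zeta\ln E_j$ follows.

Finally, $|q|^2e^{-n\Phi}\le Cn^2e^{-\Theta}$ on $\mathcal D_j$. The last two claims follow from this and \eqref{tail}. For the second we take $j=j_-$, so that $\C\setminus A_1\subset\mathcal D_j$ and $\Theta\ge cX^2$ outside $A_1$.
\end{proof}

\begin{lemma}\label{lem:weight}
For $j_-\le j\le j_+$ there is a subharmonic function $\varphi_j$ on $\C$ such that
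\begin{itemize}
\item[(i)] $\varphi_j=(j+1)\ln|z|^2+\bigO(1)$ at infinity, and $\Delta\varphi_j\ge c$ for $|y|<2Y$;
\item[(ii)] $\varphi_j\ge\ln|E_j|^2$ for $y\ge-Y$;
\item[(iii)] $\varphi_j=n\Phi-1+\ln(1+|z|^2)$ where $\rho\ge-\rho_0/2$ and $t\le\xi-2$;
\item[(iv)] $\varphi_j\le n\Phi+C$ for $|\rho|\le2\rho_0$, and $\varphi_j\le n\Phi-cn\ln(2+|z|)$ for $|\rho|\ge\rho_0$.
\end{itemize}
\end{lemma}
\begin{proof}
For a small fixed $\epsilon>0$, put
\begin{align*}
\varphi_j:=\ln(1+|z|^2)+\begin{cases}
\ln|E_j|^2,&\text{on }\mathcal D_j,\\
\max(\ln|E_j|^2,\,n\Phi-1),&\text{if }y\ge-Y\text{ and }t\le\xi,\\
n\check\Phi-\epsilon n\beta-1,&\text{if }y\le-Y.
\end{cases}
\end{align*}
By \eqref{Theta}, $\Theta<1$ near $t=\xi$ and $\Theta>1$ near $y=-Y$. So the formulas agree in neighborhoods of the two interfaces. The third formula is subharmonic for small $\epsilon$, because $\Delta\check\Phi>0$ on the inner collar. The Laplacian of $\ln|E_j|^2$ vanishes for $\rho>0$ and is negligible for $|y|\le2Y$, where it is dominated by that of $\ln(1+|z|^2)$. The remaining claims follow from \eqref{Theta} and \eqref{tail}.
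\end{proof}

\textbf{The amplitude.} Let $\cT$ be the algebra of smooth functions of $(x,\theta)\in I\times\R/2\pi\mathbb Z$ all of whose derivatives grow at most polynomially in $x$. Let $\cT_\pm$ be the ideals of functions all of whose derivatives decay faster than any exponential as $x\to\pm\infty$. Statements about $\cT_+$ are void in case (E). These three spaces are stable under $\Pi$ and under differentiation. Below, $\cH$ and $\cG$ are evaluated at $(\xi,\psi(i\theta))$, and a superscript $0$ refers to $\vec u=\vec0$.

Let $\chi=\chi(y)$ be a smooth cutoff with bounded derivatives, equal to $0$ for $y\le-Y$ and to $1$ for $y\ge-Y+1$. For $b=\Pi b\in\cT$, extended in $\rho$ as above, set
\begin{align}\label{moments}
f_b:=\chi\,b\,e^{-\Theta}J\omega,\qquad M_k(\theta):=\int_{-Y}^Yy^kf_b\,dy.
\end{align}
We expand $b$, $J$, $e^{(t-\xi)^2-\Theta}$ and the endpoints $t_\ell$ in powers of $h$, using $\partial_\rho^kb=(-i\partial_\theta)^kb$ at $\rho=0$. Removing $\chi$ and extending the resulting Gaussian integrals to $\R$ costs a negligible error. For every $K$ we obtain
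\begin{align}\label{def L}
\sum_{k<K}\frac{(-ih\partial_\theta)^k}{k!}M_k=\sum_{k<K}h^k\cL_kb+\tO(h^K),
\end{align}
and the same bound holds for all $\theta$-derivatives of the error. The operators $\cL_k$ have the form
\begin{align}\label{structure}
\cL_k=\cH\,\cL_k^0+\sum_{\ell=1}^m\omega_\ell\,e^{-(\xi-\fs_\ell)^2}\cL_{k,\ell}.
\end{align}
Here $\cL_k^0$ and $\cL_{k,\ell}$ are differential operators in $\theta$, independent of $n$ and $\vec u$, whose coefficients are polynomial in $x$ and smooth in $\theta$. In particular, $\cL_0$ is multiplication by
\begin{align*}
a:=a^0\cH,\qquad a^0:=\sqrt{\pi/\sigma}\,J|_{\rho=0}.
\end{align*}
Factor $a=a_-a_+$, with $a_-:=e^{\Pi\ln a}$ and $a_+:=e^{(1-\Pi)\ln a}$. Define
\begin{align}\label{recursion}
b_0:=a_-^{-1},\qquad b_k:=-a_-^{-1}\,\Pi\bigg(a_+^{-1}\sum_{r=1}^k\cL_rb_{k-r}\bigg),\quad k\ge1.
\end{align}
Then $\Pi b_k=b_k$. Since $\Pi(a_+\Pi f)=\Pi(a_+f)$ for all $f$,
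\begin{align}\label{Toeplitz}
\Pi\sum_{r=0}^k\cL_rb_{k-r}=\delta_{k,0}.
\end{align}
Finally, define $c_0:=[\ln\cH]$ and $c_1,c_2,\ldots$ by the identity of formal series
\begin{align}\label{def c}
\frac{\sum_kh^k[b_k^0]}{\sum_kh^k[b_k]}=\exp\sum_kh^kc_k(x).
\end{align}

\begin{lemma}\label{lem:c}
We have $b_k\in\cT$, $c_k\in\cT_+$ and $c_k-U\delta_{k,0}\in\cT_-$, with holomorphic dependence on $\vec u$. With $\cF:=\ln\cH-U$ and $L^0:=\ln a^0+x^2/\sigma$,
\begin{align}\label{c1}
c_1=\partial_x\Big[\tfrac14\cF\,|D|\cF+\tfrac12\cF\big(|D|L^0+\beta_2\big)\Big]+\bigg[\frac{\beta_1\cG}{12\sqrt\sigma}\bigg].
\end{align}
\end{lemma}
\begin{proof}
The function $\ln\cH$ belongs to $\cT_+$, and $\ln\cH-U\in\cT_-$. Hence $a_\pm$ and $1/a_\pm$ are bounded elements of $\cT$. Modulo $\cT_+$, the functions $a_\pm$ and the coefficients of $\cL_k$ agree with those for $\vec u=\vec0$, by \eqref{structure}. Modulo $\cT_-$ the same is true, except that $a_-$ and $\cL_k$ acquire a factor $e^U$. Induction in \eqref{recursion} gives $b_k-b_k^0\in\cT_+$ and $b_k-e^{-U}b_k^0\in\cT_-$. Since $[b_0]=e^{-[\ln a]}$ is bounded away from zero, the first claims follow.

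To compute $\cL_1$, substitute $t\mapsto t-h\beta_1t^2/(2\sqrt\sigma)$ in $M_0$. By \eqref{jumps}, this moves the jumps to $\fs_\ell+\bigO(h^2)$. By \eqref{Theta}, the coefficient of $h$ in $M_0$ is then $a$ times the average of
\begin{align*}
y\Big(-i\partial_\theta b+\big(x^2|D|\sigma^{-1}+\beta_2\big)b\Big)+\frac{\beta_1}{\sqrt\sigma}\Big(\tfrac23t^3-\xi t^2-t\Big)b
\end{align*}
against the complex measure $e^{-(t-\xi)^2}(1+\sum_\ell\omega_\ell\mathbf 1_{t<\fs_\ell})\,dt/(\sqrt\pi\,\cH)$, which has mass one. The $r$-th Hermite polynomial in $t-\xi$ has average $\cH^{(r)}/\cH$. So the cubic has average $\cG/12-\xi^3/3-\xi/2$, and $y$ has average $\eta:=\frac12\partial_xL$, where $L:=L^0+\ln\cH$. Since $M_1=a\eta b$ to leading order,
\begin{align*}
\cL_1b&=-i\partial_\theta(a\eta b)-ia\eta\,\partial_\theta b+a\nu b,\\
\nu&:=\eta\big(x^2|D|\sigma^{-1}+\beta_2\big)+\frac{\beta_1}{\sqrt\sigma}\bigg(\frac{\cG}{12}-\frac{\xi^3}3-\frac\xi2\bigg).
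\end{align*}
We have $ab_0=a_+$ and $-i\partial_\theta\ln a_++i\partial_\theta\ln a_-=|D|\ln a$. Therefore
\begin{align*}
-\frac{[b_1]}{[b_0]}=\big[a_+^{-1}\cL_1b_0\big]=\big[\eta\,|D|\ln a+\nu\big]
=\partial_x\Big[\tfrac14L\,|D|L+\tfrac12\beta_2L\Big]+\bigg[\frac{\beta_1}{\sqrt\sigma}\bigg(\frac{\cG}{12}-\frac{\xi^3}3-\frac\xi2\bigg)\bigg].
\end{align*}
Subtracting the same expression for $\vec u=\vec0$ gives \eqref{c1}.
\end{proof}

The next lemma shows that the formal solution yields polynomials that are almost orthogonal to all polynomials of lower degree.

\begin{lemma}\label{lem:P}
Fix $K\ge1$. Let $j_-\le j\le j_+$ and $b:=\sum_{k<K}h^kb_k(x_j,\cdot)$. There is a polynomial $P_j$ of degree $j$, with leading coefficient $[b]/\gamma_j$ and $\|P_j\|^2\le Ch$, such that for every $q=q_jz^j+\ldots\in\cP_j$,
\begin{align}\label{orth}
(P_j,q)_\omega=2\pi h\,\gamma_j\overline{q_j}+\tO(h^{K-1})\|q\|.
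\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: the polynomial.} Let $F:=\chi E_jb$. Since $b$ is bounded for $y\ge-Y$, \eqref{Theta} and \eqref{tail} give $\|F\|^2\le Ch$. The function
\[
\bar\partial F=E_jb\,\bar\partial\chi+\chi\,\bar\partial(E_jb)
\]
is supported in $-Y\le y\le0$. Both terms are negligible in $L^2(e^{-\varphi_j})$: the first by Lemma \ref{lem:weight}(iii) and \eqref{Theta}, the second by Lemma \ref{lem:weight}(ii) and flatness. Lemma \ref{lem:Hormander} provides $v=\bigO(z^{j-1})$ with $\bar\partial v=\bar\partial F$ and negligible norm in $L^2(e^{-\varphi_j})$. By Lemmas \ref{lem:weight}(iv) and \ref{lem:far}, $\|v\|$ is negligible. Thus $P_j:=F-v$ is a polynomial with the required leading coefficient and norm.

Let $\|q\|=1$ and $G:=q/E_j$. By \eqref{tail} and the Cauchy--Schwarz inequality,
\begin{align}\label{strip}
(P_j,q)_\omega=h\int_0^{2\pi}\!\!\int_{-Y}^Y\overline G\,f_b\,dy\,d\theta+\text{negligible}.
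\end{align}

\emph{Step 2: integration by parts.} Call a function on $\{|y|\le Y\}$ \emph{tame} if it is a finite sum of functions, each smooth up to the boundary on both sides of one of the curves $\partial A_\ell$, with all one-sided $(y,\theta)$-derivatives of size $\tO(e^{-W})$. The function $f_b$ is tame.

Put $\mathcal If(y,\theta):=\int_{-Y}^yf(y',\theta)\,dy'$. If $f$ is tame, then so is $\mathcal If$, because $e^{-W}$ is nondecreasing in $y$. Moreover $\mathcal If$ is continuous across the curves $\partial A_\ell$. So $\partial_\theta\mathcal If$ has no singular part and is tame again.

By Lemma \ref{lem:growth}, $\partial_y\overline G=ih\,\partial_\theta\overline G$ up to $e^{W/2}$ times a negligible function. Integrating by parts in $y$ and then in $\theta$, we get for tame $f$
\begin{align*}
\iint\overline Gf\,dy\,d\theta=\int\big(\overline G\,\mathcal If\big)\big|_{y=Y}\,d\theta+\iint\overline G\,(ih\partial_\theta\mathcal I)f\,dy\,d\theta+\text{negligible}.
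\end{align*}
We apply this $K$ times, starting from $f_b$. The last double integral is $\tO(nh^K)$, since $|G|\le Cne^{W/2}$. Using $\mathcal I^{k+1}f_b|_{y=Y}=\frac1{k!}\int(Y-y)^kf_b\,dy$ and the binomial formula, we find
\begin{align*}
\iint\overline Gf_b\,dy\,d\theta=\int\overline G\big|_{y=Y}\,\mathcal M\,d\theta+\tO(nh^K),\qquad
\mathcal M:=\sum_{r+k<K}\frac{(ihY\partial_\theta)^r}{r!}\,\frac{(-ih\partial_\theta)^k}{k!}M_k.
\end{align*}

\emph{Step 3: the boundary term.} Since $\Pi$ commutes with $\partial_\theta$, \eqref{def L} and \eqref{Toeplitz} give $\Pi\mathcal M=1+\tO(h^K)$. The function $G$ is holomorphic for $\rho>0$, and equals $\gamma_jq_j$ at infinity. So $G|_{y=Y}$ lies in the range of $\Pi$ and has mean $\gamma_jq_j$. It is also $\bigO(n)$. Hence
\[
\int\overline G\big|_{y=Y}\,\mathcal M\,d\theta=\int\overline G\big|_{y=Y}\,\Pi\mathcal M\,d\theta=2\pi\gamma_j\overline{q_j}+\tO(nh^K).
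\]
Substituting in \eqref{strip} proves \eqref{orth}.
\end{proof}

\begin{lemma}\label{lem:det}
Let $D(\omega):=\det\big((z^j,z^k)_\omega\big)_{j,k=0}^{j_+}$. For every $K\ge7$,
\begin{align}\label{det sum}
\frac{D(\omega)}{D(1)}=\exp\bigg(\sum_{j=0}^{j_+}\sum_{k<K}h^kc_k(x_j)+\bigO(h^{K-6})\bigg).
\end{align}
\end{lemma}
\begin{proof}
For $j_-\le j\le j_+$, let $P_j$ be as in Lemma \ref{lem:P}. Let $\widetilde P_j$ and $\widetilde b$ be the corresponding objects for $\overline\omega$, that is, for the complex conjugate of $\vec u$, which also lies in $\cU$. For $j<j_-$, let $P_j=\widetilde P_j$ be $\sqrt h$ times the $j$-th orthonormal polynomial for $(\cdot,\cdot)_1$. Consider
\[
\mathsf M:=\big(h^{-1}(P_j,\widetilde P_k)_\omega\big)_{j,k=0}^{j_+}.
\]
Since $\omega=e^U$ on $A_1$, Lemma \ref{lem:growth} shows that the block $j,k<j_-$ is $e^U$ times the identity, up to negligible errors. For the other entries we use \eqref{orth} if $j\ge k$. If $j<k$, we use its analogue for $\overline\omega$, together with $(f,g)_\omega=\overline{(g,f)_{\overline\omega}}$.

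It follows that all off-diagonal entries are $\bigO(h^{K-2})$. The diagonal entries with $j\ge j_-$ equal $2\pi\overline{[\widetilde b]}+\bigO(h^{K-2})$, and so are bounded away from zero. As $\mathsf M$ has $\bigO(n^2)$ entries, $\det\mathsf M$ is the product of the diagonal entries times $1+\bigO(h^{K-6})$. Dividing by the leading coefficients of the $P_j$ and the conjugates of those of the $\widetilde P_k$, we get
\begin{align*}
D(\omega)=e^{Uj_-}\det\big((z^j,z^k)_1\big)_{j,k=0}^{j_--1}\ \prod_{j=j_-}^{j_+}\frac{2\pi h\gamma_j^2}{\sum_{k<K}h^k[b_k](x_j)}\ \big(1+\bigO(h^{K-6})\big).
\end{align*}
Now divide by the same formula for $\vec u=\vec0$ and use \eqref{def c}. By Lemma \ref{lem:c}, $Uj_-$ differs negligibly from the part $j<j_-$ of the sum in \eqref{det sum}.
\end{proof}

\section{Proof of Theorem \ref{thm:bulk}}\label{sec:bulk}

Assume (B). We show that $\cE_n$ is given by the right-hand side of \eqref{det sum}. Let $(\cdot,\cdot)_{Q,\omega}$ and $\|\cdot\|_Q$ be defined like $(\cdot,\cdot)_\omega$ and $\|\cdot\|$, with $Q$ in place of $\Phi$.

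By Lemma \ref{lem:Phi}(iii), there is a smooth function $\mathfrak g$ on the union of $A$ and the collar, holomorphic in $A$, with $2\re\mathfrak g=Q-\Phi$. Its $\bar\partial$-derivative is flat. Let $\chi_+=\chi_+(y)\in[0,1]$ be a smooth cutoff, equal to $1$ for $y\le Y-1$ and to $0$ for $y\ge Y$. For $q\in\cP_{j_+}$, let $\iota q$ be the orthogonal projection of $\chi_+e^{n\mathfrak g}q$ onto $\cP_{n-1}$ in the norm $\|\cdot\|_Q$.

\begin{lemma}\label{lem:embed}
The differences $(\iota q,\iota\widetilde q)_{Q,\omega}-(q,\widetilde q)_\omega$ are negligible, uniformly for $q,\widetilde q\in\cP_{j_+}$ with $\|q\|,\|\widetilde q\|\le1$. The same holds with $1$ in place of $\omega$. In particular, $\iota$ is injective.
\end{lemma}
\begin{proof}
The function $\bar\partial(\chi_+e^{n\mathfrak g}q)$ is supported in $0\le y\le Y$. It has negligible norm $\|\cdot\|_Q$, by Lemma \ref{lem:growth} and the flatness of $\bar\partial\mathfrak g$.

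For small $\epsilon>0$, the weight $\varphi:=n\check Q-\epsilon n\beta$ is subharmonic and at most $nQ$. It equals $nQ$ for $|\rho|\le\rho_0/2$, and it is at most $nQ-cn\ln(2+|z|)$ for $|\rho|\ge\rho_0$. Lemmas \ref{lem:Hormander} and \ref{lem:far} give $v$ with $\|v\|_Q$ negligible and $\chi_+e^{n\mathfrak g}q-v\in\cP_{n-1}$. Hence $\|\iota q-\chi_+e^{n\mathfrak g}q\|_Q$ is negligible. The claim follows from $|e^{n\mathfrak g}|^2e^{-nQ}=e^{-n\Phi}$ and Lemma \ref{lem:growth}.
\end{proof}

\begin{lemma}\label{lem:complement}
If $f\in\cP_{n-1}$ is orthogonal to $\iota\cP_{j_+}$ and $\|f\|_Q=1$, then $\|f\mathbf 1_{A_m}\|_Q$ is negligible.
\end{lemma}
\begin{proof}
Let $\widetilde f:=\chi_+e^{-n\mathfrak g}f$. Then $\|\widetilde f\|\le1$, and for all $q\in\cP_{j_+}$,
\begin{align}\label{perp}
(q,\widetilde f)_1=(\chi_+e^{n\mathfrak g}q,f)_{Q,1}=(\iota q,f)_{Q,1}=0.
\end{align}
Put $y_1:=X/(2\max\sigma)$. Choose a smooth function $\lambda=\lambda(y)\ge0$ that decreases from $(\ln n)^{3/2}$ for $y\le y_1/2$ to $0$ for $y\ge y_1$, with $\lambda',\lambda''=o(1)$. In the variable $z$ we then have $|\nabla\lambda|^2+|\Delta\lambda|=o(n)$.

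By Lemma \ref{lem:weight}(iii), $\varphi_{j_+}=n\Phi-1+\ln(1+|z|^2)$ for $-1<y<y_1+1$. So $\varphi:=\varphi_{j_+}+\lambda$ is subharmonic, and $\Delta\varphi\ge cn$ in that region.

The function $f_1:=(e^\lambda-1)\widetilde f$ has compact support. Its derivative $\bar\partial f_1$ is supported in $0\le y\le y_1$, where $|\bar\partial f_1|=o(\sqrt n)\,e^\lambda|\widetilde f|$. Put $\mathcal N:=\|e^{\lambda/2}\widetilde f\|^2$. Lemma \ref{lem:Hormander} gives $v$ with
\[
f_1-v\in\cP_{j_+},\qquad\int|v|^2e^{-\varphi}d^2z=o(1)\,\mathcal N.
\]
By Lemmas \ref{lem:weight}(iv) and \ref{lem:far}, $\|e^{-\lambda/2}v\|^2=o(1)\,\mathcal N$. Using \eqref{perp} with $q=f_1-v$, we obtain
\begin{align*}
\mathcal N-\|\widetilde f\|^2=(f_1,\widetilde f)_1=(v,\widetilde f)_1=o(1)\,\mathcal N.
\end{align*}
Hence $\mathcal N\le2$. Since $\lambda=(\ln n)^{3/2}$ on $A_m$, this gives $\|f\mathbf 1_{A_m}\|_Q^2\le2e^{-(\ln n)^{3/2}}$.
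\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:bulk}]
Let $\{f_i\}$ be an orthonormal basis of the orthogonal complement of $\iota\cP_{j_+}$ in $\cP_{n-1}$. The ratio \eqref{ratio} does not depend on the basis of $\cP_{n-1}$, and we use the basis $\{\iota z^j\}\cup\{f_i\}$.

Consider the matrix of $(\cdot,\cdot)_{Q,\omega}$ between the families $\{h^{-1/2}\iota P_j\}\cup\{f_i\}$ and $\{h^{-1/2}\iota\widetilde P_k\}\cup\{f_i\}$. The function $\omega-1$ vanishes outside $A_m$. So, by Lemmas \ref{lem:embed} and \ref{lem:complement}, this matrix is the direct sum of $\mathsf M$ and an identity matrix, up to negligible entries. The proof of Lemma \ref{lem:det} therefore applies unchanged, and $\cE_n$ equals the right-hand side of \eqref{det sum}.

By Lemma \ref{lem:c}, we can extend the sum in \eqref{det sum} to all $j\ge0$. The $r$-th derivative of $j\mapsto c_k(x_j)$ has $L^1$ norm $\bigO(h^{r-1})$ for $r\ge1$, and is negligible at $j=0$. The Euler--Maclaurin formula gives, up to a negligible error,
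\begin{align*}
\sum_{j\ge0}c_k(x_j)=\Big(n\tau+\frac12\Big)U\delta_{k,0}+\frac1h\int_\R\big(c_k-U\delta_{k,0}\mathbf 1_{x<0}\big)dx.
\end{align*}
As $K$ is arbitrary in \eqref{det sum}, this proves \eqref{expansion}, with $C_1=\tau U$ and
\begin{align}\label{Ck bulk}
C_{k+2}=\int_\R\big(c_k-U\delta_{k,0}\mathbf 1_{x<0}\big)dx+\frac U2\delta_{k,1},\qquad k\ge0.
\end{align}
The formula for $C_2$ follows from $c_0=[\ln\cH]$, $dx=\sqrt\sigma\,d\xi$ and \eqref{dictionary}. In \eqref{c1}, the function $\cF$ tends rapidly to $0$ as $x\to-\infty$ and to $-U$ as $x\to+\infty$. Also $[|D|L^0]=0$. Hence
\begin{align*}
C_3=\frac U2-\frac U2[\beta_2]+\frac1{12}\bigg[\beta_1\int_\R\cG\,d\xi\bigg].
\end{align*}
By \eqref{dictionary} and $\int_\Gamma\varkappa|dz|=2\pi$, this is the stated formula.
\end{proof}

\section{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

Assume (E). Then $\Phi=Q$, $\tau=1$ and $j_+=n-1$, so $\cE_n=D(\omega)/D(1)$ and Lemma \ref{lem:det} applies directly. Put $\widehat c_k:=c_k-U\delta_{k,0}\in\cT_-$. Since $x_n=0$, the Euler--Maclaurin formula gives
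\begin{align*}
\sum_{j=0}^{n-1}c_k(x_j)=nU\delta_{k,0}+\frac1h\int_{-\infty}^0\widehat c_k\,dx+\sum_{r=1}^K\frac{B_r}{r!}h^{r-1}\,\widehat c_k^{\,(r-1)}(0)+\bigO(h^{K-1}),
\end{align*}
where the $B_r$ are the Bernoulli numbers, with $B_1=-\frac12$. This proves \eqref{expansion}, with $C_1=U$ and
\begin{align}\label{Ck edge}
C_{k+2}=\int_{-\infty}^0\widehat c_k\,dx+\sum_{r=1}^k\frac{B_r}{r!}\,\widehat c_{k-r}^{\,(r-1)}(0),\qquad k\ge0.
\end{align}
The formula for $C_2$ follows as before. At $x=0$ we have $\cF=\cF_0$ and $L^0=\ln a^0$. So \eqref{c1} gives
\begin{align*}
C_3=\frac14\big[\cF_0|D|\cF_0\big]+\frac12\Big[\cF_0\big(|D|\ln a^0+\beta_2-1\big)\Big]+\frac1{12}\bigg[\beta_1\int_{-\infty}^0\cG\,d\xi\bigg].
\end{align*}
Up to a constant, $\ln a^0=\ln(w/\sqrt{\Delta Q})+\ln|\psi'|$. The function $\ln|\psi'|-\rho$ is bounded and harmonic for $\rho>0$, so $|D|\ln|\psi'|=1-\partial_\rho\ln|\psi'|$ on $\rho=0$. Together with \eqref{dictionary}, this yields
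\begin{align*}
\big(|D|\ln a^0+\beta_2-1\big)d\theta=\bigg(\varkappa+\partial_\nn\ln w+\Lambda\ln\frac w{\sqrt{\Delta Q}}\bigg)|dz|.
\end{align*}
The formula for $C_3$ follows, and Theorem \ref{thm:edge} is proved.\qed

\begin{remark}[Inner edges]
Suppose that $\Gamma$ bounds a hole of the droplet, in the sense that {\rm(E)} holds with $A$ the unbounded side of $\Gamma$. Let $\nn$ point into the hole, reverse the sign of $\varkappa$, let $A_\ell$ be the unbounded side of \eqref{def A}, and define $\Lambda$ by harmonic extension into the hole. Then Theorem \ref{thm:edge} remains true for real $\vec u$.

To see this, assume that $0$ lies in the hole. There, the maximum principle gives $|q|^2\le Cn^2e^{n\check Q}\|q\|_Q^2$ for all polynomials $q$. So setting $w=0$ on a small disk around $0$ changes $\cE_n$ only by a factor $1+\bigO(e^{-cn})$. The points $1/z_j$ then have the density \eqref{density}, with $Q^*(z)=Q(1/z)+\ln|z|^2$ and $w^*(z)=|z|^{-2}w(1/z)$.

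Since $w^*$ has compact support, we may increase $Q^*$ near infinity. Near $0$ we have $Q^*\ge c\ln(1/|z|)$. We truncate $Q^*$ there at a large constant and absorb the difference into $w^*$, which Remark \ref{rem:w} allows. Now {\rm(E)} holds, and the inverted curves satisfy \eqref{jumps}, which together with nestedness is all that the proof uses about them. Finally, the inversion preserves $w/\sqrt{\Delta Q}$, $\Lambda f\,|dz|$, $\sqrt{\Delta Q}\,|dz|$, $(\varkappa+\partial_\nn\ln w)|dz|$ and $(2\varkappa+\partial_\nn\ln\Delta Q)|dz|$. It therefore preserves $C_2$ and $C_3$.
\end{remark}

\appendix
\section{Weighted estimates for the $\bar\partial$-equation}

\begin{lemma}[H\"ormander]\label{lem:Hormander}
Let $\varphi$ be subharmonic on $\C$, and let $f\in L^2(\C)$ have compact support. Suppose that $\Delta\varphi\ge\delta>0$ in a neighborhood of this support. Then there is $v$ with $\bar\partial v=f$ and
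\begin{align*}
\int_\C|v|^2e^{-\varphi}d^2z\le\frac1\delta\int_\C|f|^2e^{-\varphi}d^2z.
\end{align*}
If the right-hand side is finite and $\varphi=(j+1)\ln|z|^2+\bigO(1)$ at infinity, then $v=\bigO(z^{j-1})$.
\end{lemma}
\begin{proof}
For smooth, strictly subharmonic $\varphi$, there is a solution with $\int|v|^2e^{-\varphi}\le\int|f|^2e^{-\varphi}/\Delta\varphi$, see \cite[Section 4.2]{Ho}. Apply this to radial mollifications of $\varphi$ plus $\epsilon|z|^2$, which decrease to $\varphi$, and pass to a weak limit. The last claim follows from the Laurent expansion of $v$ at infinity.
\end{proof}

\begin{lemma}\label{lem:far}
Let $\Psi$ be $Q$ or $\Phi$. Suppose that $v$ is holomorphic and $\varphi\le n\Psi-cn\ln(2+|z|)$ on $\{|\rho|>\rho_0\}$. Then, for some $c'>0$ and all large $n$,
\begin{align*}
\int_{|\rho|\ge2\rho_0}|v|^2\,we^{-n\Psi}d^2z\le e^{-c'n}\int_\C|v|^2e^{-\varphi}d^2z.
\end{align*}
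\end{lemma}
\begin{proof}
Near infinity the integrands can be compared pointwise, since $w$ grows polynomially. On the remaining compact set, apply the mean value inequality on disks of a small fixed radius, on which $\Psi$ oscillates by less than $c/4$. This gives $|v|^2e^{-n\Psi}\le Ce^{-cn/4}\int|v|^2e^{-\varphi}$. It remains to integrate against $w$, which is locally integrable.
\end{proof}

\end{document}
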